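\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\alphabet}{\mathcal{A}}
\newcommand{\pv}[1]{\mathsf{p}^{(#1)}}
\newcommand{\Pm}[1]{\mathsf{P}^{(#1)}}
\newcommand{\stdvec}[1]{\mathsf{e}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Monotonicity of the pressure on trees]{A short proof of the monotonicity of topological pressure on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ban and Wu proved that the topological pressure of the isotropic axial product of a Markov subshift on the $d$-tree extends to a continuous increasing function of real $d>1$, and they identified its limits at both ends. We give a short, self-contained proof of their theorem. It consists of two telescoping sums, and its only tools are Jensen's inequality and Gelfand's formula for the spectral radius. The argument also shows that the increase is strict once the pressure exceeds its one-dimensional value.
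\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}
This paper concerns the way in which the pressure of a nearest-neighbor system on the $d$-tree depends on $d$. Our aim is an elementary proof of the theorem of Ban and Wu \cite{BW} on this question. We first recall the setting and the results that led to it.

Let $\alphabet$ be a finite alphabet. The rooted $d$-tree $\mathcal{T}^{(d)}$ is the free monoid on $f_1,\ldots,f_d$, with the empty word $\epsilon$ as its root, and $\Delta_n$ is the set of words of length at most $n$. A field $w\in\mathbb{R}_{\ge0}^{\alphabet}$ and a pair interaction $A\in\mathbb{R}_{\ge0}^{\alphabet\times\alphabet}$ determine the \emph{interaction matrix} $E_{a,b}=w_aA_{a,b}$, whose entry is the weight of a child labeled $a$ under a parent labeled $b$. Throughout, we assume that
\begin{equation} \tag{A} \label{eq:assumption}
E \text{ has no zero row and no zero column.}
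\end{equation}
In particular, every $w_a$ is positive. The \emph{isotropic axial product} on $\mathcal{T}^{(d)}$ of the Markov subshift defined by $E$ is
\[
X_E^{\times d}=\{x\in\alphabet^{\mathcal{T}^{(d)}}: E_{x_{gf_i},x_g}>0 \text{ for all } g\in\mathcal{T}^{(d)},\ 1\le i\le d\}.
\]
Its \emph{partition function} and \emph{topological pressure} are
\begin{equation} \label{eq:pressure}
Z_n=\sum_{u} w_{u_\epsilon}\prod_{g\in\Delta_{n-1}}\prod_{i=1}^d E_{u_{gf_i},u_g},
\qquad
\mathbf{P}(X_E^{\times d},E)=\lim_{n\to\infty}\frac{\log Z_n}{|\Delta_n|},
\end{equation}
where $u$ runs over the restrictions to $\Delta_n$ of points of $X_E^{\times d}$. For a $0$-$1$ matrix $E$, the pressure is the topological entropy $h(X_E^{\times d})$ of Petersen and Salama \cite{PS18}.

On $\mathbb{N}^d$, the entropy of an isotropic axial product is non-increasing in $d$. Its limit was studied by Louidor, Marcus and Pavlov \cite{LMP} and identified by Meyerovitch and Pavlov \cite{MP}. Trees behave in the opposite way. Petersen and Salama showed that the entropy of the golden-mean tree-shift increases strictly with $d$ \cite[Theorem 3.7]{PS20}. In \cite{PS21} they proved that the limit in \eqref{eq:pressure} exists and tends to $\log r_E$ as $d\to\infty$, where
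\[
r_E=\max_{b\in\alphabet}\sum_{a\in\alphabet}E_{a,b}.
\]

Ban and Wu \cite{BW} obtained monotonicity for every $E$ by letting $d$ be a real parameter. Write $\Gamma_{\alphabet}$ for the set of probability vectors on $\alphabet$, and $\Upsilon_E$ for the set of column-stochastic matrices $\mathsf{P}$ such that $\mathsf{P}_{a,b}=0$ whenever $E_{a,b}=0$. For real $d>1$, let $P^{(\infty)}(d,E)$ be the maximum in the following problem, where terms with $\Pm{j}_{a,b}=0$ are omitted.\footnote{Problem 1 of \cite{BW} is printed with $\Pm{j+1}$ in the objective function. This is a misprint for $\Pm{j}$, the index used in Problem 5 and in the proofs of that paper. With the printed index, the matrix $E=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ would violate (c) below: the limit as $d\to\infty$ would be at most $\max_{0\le t\le1}tH(t)<\log2$, where $H$ is the binary entropy.}
\begin{equation} \label{eq:problem} \tag{Problem 1}
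\begin{cases}
\text{maximize} & \displaystyle\sum_{j=0}^{\infty}\frac{d-1}{d^{j+1}}\sum_{a,b\in\alphabet}\pv{j+1}_b\,\Pm{j}_{a,b}\log\frac{E_{a,b}}{\Pm{j}_{a,b}}\\[1.4em]
\text{subject to} & \pv{j}\in\Gamma_{\alphabet},\ \ \Pm{j}\in\Upsilon_E,\ \ \pv{j}=\Pm{j}\pv{j+1}\ \ (j\ge0).
\end{cases}
\end{equation}

\begin{theorem}[Ban and Wu {\cite[Theorem 1]{BW}}] \label{thm:main}
Let $E$ satisfy \eqref{eq:assumption}, and let $\rho(E)$ be its spectral radius.
\begin{enumerate}
\item[(a)] The function $d\mapsto P^{(\infty)}(d,E)$ is continuous and increasing on $(1,\infty)$.
\item[(b)] For every integer $d\ge2$, we have $P^{(\infty)}(d,E)=\mathbf{P}(X_E^{\times d},E)$.
\item[(c)] The limits at the two ends are
\[
\lim_{d\to1+}P^{(\infty)}(d,E)=\log\rho(E),\qquad \lim_{d\to\infty}P^{(\infty)}(d,E)=\log r_E.
\]
\end{enumerate}
\end{theorem}

\noindent As in \cite{BW}, ``increasing'' means non-decreasing; the function is constant for a full shift. The case of equality can be read off from our proof, which gives the following supplement. Its second assertion extends the golden-mean result of \cite{PS20}.

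\begin{corollary} \label{cor:strict}
If $1<c<d$ and $P^{(\infty)}(d,E)>\log\rho(E)$, then $P^{(\infty)}(c,E)<P^{(\infty)}(d,E)$. In particular, if $E$ is an irreducible $0$-$1$ matrix whose column sums are not all equal, then $h(X_E^{\times d})$ is strictly increasing in the integer $d\ge2$.
\end{corollary}

Some comments on the relation to earlier work are in order.
\begin{enumerate}
\item The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{BW}. There, (b) rests on the method of types (developed further in \cite{BLW}), Stirling's formula and the approximation of feasible points by empirical ones. Part (a) is obtained by differentiating finite-horizon optima in $d$, passing to the limit along residue classes by the Arzel\`a--Ascoli theorem, and estimating on an open dense set of parameters. The limit $d\to1+$ uses the Parry measure and the spectral decomposition of an enlarged matrix. None of these steps is needed here, and reducible or periodic matrices require no separate attention.
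\item Our first lemma is not new. The recursion in it is the usual one for counting patterns on a tree \cite{PS18,BCHW}, and its link with the finite-horizon problem, including the optimal matrices, is in \cite[Section 3.3]{BW}. We reprove it in a few lines and observe that it already yields (b).
\item The main simplification is the second lemma, which compares two values of $d$ directly and gives both the monotonicity and the lower bound $\log\rho(E)$. It is a form of the classical resolvent identity for Abel means. Comparing different averages along a trajectory and its shifts is a standard device in dynamic programming; see \cite{LS,OV}. Shifted optimizers also appear in the derivative computed in \cite[Section 3.4.2]{BW}, which can be regarded as an infinitesimal form of this comparison.
\end{enumerate}

Section \ref{sec:preliminaries} fixes the notation. Section \ref{sec:proof} contains the two lemmas, followed by the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:strict}. Section \ref{sec:examples} illustrates the results with two examples.

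\section{Preliminaries} \label{sec:preliminaries}

\subsection{The feasible domain and its shift} \label{sec:domain}
Let $\Omega$ be the set of sequences $(\pv{j},\Pm{j})_{j\ge0}$ that satisfy the constraints of \eqref{eq:problem}. It is compact in the product topology, and the shift $\sigma$, which deletes the term with $j=0$, maps $\Omega$ into itself.

Every unit vector $\stdvec{b}$ occurs as $\pv{0}$ for some point of $\Omega$. Indeed, since $E$ has no zero row, there are symbols $b=b_0,b_1,\ldots$ with $E_{b_j,b_{j+1}}>0$. Take $\pv{j}=\stdvec{b_j}$, and take $\Pm{j}\in\Upsilon_E$ with column $b_{j+1}$ equal to $\stdvec{b_j}$. The other columns can be filled in because $E$ has no zero column.

\subsection{Discounted sums}
Define continuous functions on $\Omega$ by
\[
\phi_j=\sum_{a,b\in\alphabet}\pv{j+1}_b\,\Pm{j}_{a,b}\log\frac{E_{a,b}}{\Pm{j}_{a,b}}.
\]
Then $\phi_j=\phi_0\circ\sigma^j$, so $|\phi_j|\le C:=\max_\Omega|\phi_0|$ for all $j$. For $n\ge1$ and real $d$, put
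\begin{align*}
S_{n,d}&=\sum_{j=0}^{n-1}d^{-j}\phi_j, & M_n(d)&=\max_\Omega S_{n,d} && (d\ge1),\\
F_d&=(1-d^{-1})\sum_{j=0}^{\infty}d^{-j}\phi_j, & P(d)&=\max_\Omega F_d && (d>1).
\end{align*}
Thus $P(d)=P^{(\infty)}(d,E)$ and $|F_d|\le C$. Splitting the series after $n$ terms gives
\begin{equation} \label{eq:split}
F_d=(1-d^{-1})S_{n,d}+d^{-n}F_d\circ\sigma^n.
\end{equation}
We take maxima in \eqref{eq:split}, using first $|F_d\circ\sigma^n|\le C$ and then $F_d\circ\sigma^n\le P(d)$, and obtain
\begin{gather}
\bigl|P(d)-(1-d^{-1})M_n(d)\bigr|\le Cd^{-n}, \label{eq:approx}\\
P(d)\le\frac{M_n(d)}{1+d^{-1}+\cdots+d^{-(n-1)}}. \label{eq:upper}
\end{gather}

\section{Topological pressure and discounted sums} \label{sec:proof}
The proof has three steps.
\begin{description}
\item[(Step 1)] Compute $M_n(d)$ by the recursion for the partition function.
\item[(Step 2)] Bound $M_n(c)$ in terms of $P(d)$ for $1\le c\le d$.
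\item[(Step 3)] Let $n\to\infty$.
\end{description}

\subsection{Step 1}
For real $d\ge1$, define vectors $z^{(n)}=z^{(n)}(d)$ by
\begin{equation} \label{eq:recursion}
z^{(0)}_b=1,\qquad z^{(n+1)}_b=\Bigl(\sum_{a\in\alphabet}E_{a,b}\,z^{(n)}_a\Bigr)^{d}\qquad(b\in\alphabet).
\end{equation}
Their entries are positive by \eqref{eq:assumption}, and they depend continuously on $d$.

\begin{lemma} \label{lem:finite}
For $d\ge1$ and $n\ge1$, we have $M_n(d)=d^{-n}\log\max_b z^{(n)}_b$. In particular, $M_n$ is continuous on $[1,\infty)$.
\end{lemma}

\begin{proof}
Fix a point of $\Omega$. By Jensen's inequality, for each $j$ and $b$,
\begin{equation} \label{eq:jensen}
\sum_{a}\Pm{j}_{a,b}\log\frac{E_{a,b}\,z^{(j)}_a}{\Pm{j}_{a,b}}\le\log\sum_a E_{a,b}\,z^{(j)}_a=d^{-1}\log z^{(j+1)}_b,
\end{equation}
and equality holds when
\begin{equation} \label{eq:gibbs}
\Pm{j}_{a,b}=\frac{E_{a,b}\,z^{(j)}_a}{\sum_{a'}E_{a',b}\,z^{(j)}_{a'}}\qquad(a,b\in\alphabet).
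\end{equation}
Put $v_j=d^{-j}\sum_a\pv{j}_a\log z^{(j)}_a$. Multiply \eqref{eq:jensen} by $d^{-j}\pv{j+1}_b$ and sum over $b$. Since $\Pm{j}\pv{j+1}=\pv{j}$, the result is $d^{-j}\phi_j+v_j\le v_{j+1}$. As $v_0=0$, summing over $j<n$ gives
\[
S_{n,d}\le v_n\le d^{-n}\log\max_b z^{(n)}_b.
\]
To attain this bound, let $b$ maximize $z^{(n)}_b$. By Section \ref{sec:domain}, there is a feasible tail $(\pv{j},\Pm{j})_{j\ge n}$ with $\pv{n}=\stdvec{b}$. For $j=n-1,\ldots,0$, define $\Pm{j}$ by \eqref{eq:gibbs} and set $\pv{j}=\Pm{j}\pv{j+1}$. At the resulting point of $\Omega$, both inequalities are equalities.
\end{proof}

\subsection{Step 2}
The next lemma uses only the boundedness of $\phi_0$ and the inclusion $\sigma\Omega\subseteq\Omega$.

\begin{lemma} \label{lem:compare}
For $d>1$, $1\le c\le d$ and $n\ge1$,
\begin{equation} \label{eq:compare}
M_n(c)\le P(d)\sum_{j=0}^{n-1}c^{-j}+\frac{2C\,c^{1-n}}{d-1}.
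\end{equation}
\end{lemma}

\begin{proof}
Let $g_j=P(d)-F_d\circ\sigma^j$, so that $0\le g_j\le2C$ on $\Omega$. The case $n=1$ of \eqref{eq:split}, composed with $\sigma^j$, reads
\begin{equation} \label{eq:key}
(d-1)\bigl(\phi_j-P(d)\bigr)=g_{j+1}-d\,g_j.
\end{equation}
The right-hand side is at most $g_{j+1}-c\,g_j$, because $g_j\ge0$ and $c\le d$. Multiplying by $c^{-j}$ and summing, we get
\[
(d-1)\sum_{j=0}^{n-1}c^{-j}\bigl(\phi_j-P(d)\bigr)\le c^{1-n}g_n-c\,g_0\le2C\,c^{1-n}.
\]
Taking the maximum over $\Omega$ proves \eqref{eq:compare}.
\end{proof}

\subsection{Step 3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By \eqref{eq:approx}, the continuous functions $(1-d^{-1})M_n(d)$ converge to $P(d)$ uniformly on $[d_0,\infty)$ for every $d_0>1$. Hence $P$ is continuous. For $1<c\le d$, multiply \eqref{eq:compare} by $1-c^{-1}$ and let $n\to\infty$ to obtain $P(c)\le P(d)$.

(b) Let $d\ge2$ be an integer, and call the double product in \eqref{eq:pressure} the weight of a labeling $u\in\alphabet^{\Delta_n}$. Since $E$ has no zero column, $u$ extends to a point of $X_E^{\times d}$ exactly when its weight is positive. So the sum defining $Z_n$ may be taken over all labelings. The $d$ subtrees below the root are labeled independently, so by induction the total weight of the labelings with $u_\epsilon=b$ is the number $z^{(n)}_b$ of \eqref{eq:recursion}. Since $w$ is positive, Lemma \ref{lem:finite} gives
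\[
\log Z_n=\log\sum_b w_b\,z^{(n)}_b=d^nM_n(d)+O(1).
\]
As $d^n/|\Delta_n|\to1-d^{-1}$, it follows from \eqref{eq:approx} that $\log Z_n/|\Delta_n|\to P(d)$.

(c) Lemma \ref{lem:finite} gives $M_1(d)=\log r_E$. Hence \eqref{eq:approx} with $n=1$ shows that $P(d)\to\log r_E$ as $d\to\infty$.

At $d=1$ the recursion \eqref{eq:recursion} is linear, and Lemma \ref{lem:finite} gives $M_n(1)=\log\|E^n\|$, where $\|\cdot\|$ is the maximum column sum norm. By Gelfand's formula $\|E^n\|^{1/n}\to\rho(E)$ (see \cite[Corollary 5.6.14]{HJ}),
\begin{equation} \label{eq:gelfand}
\lim_{n\to\infty}M_n(1)/n=\log\rho(E).
\end{equation}
Take $c=1$ in \eqref{eq:compare}, divide by $n$ and let $n\to\infty$. This yields $\log\rho(E)\le P(d)$ for all $d>1$. In the other direction, \eqref{eq:upper} and the continuity of $M_n$ at $1$ give $\limsup_{d\to1+}P(d)\le M_n(1)/n$ for every $n$. By \eqref{eq:gelfand}, the proof is complete.
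\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strict}]
Let $1<c<d$. Multiplying \eqref{eq:key} by $c^{-j}$ and summing over all $j\ge0$, we find
\[
\frac{d-1}{1-c^{-1}}\bigl(P(d)-F_c\bigr)=c\,g_0+(d-c)\sum_{j=0}^{\infty}c^{-j}g_j.
\]
Suppose that $P(c)=P(d)$. At a maximizer of $F_c$ the left-hand side vanishes, so every $g_j$ vanishes there, and \eqref{eq:key} gives $\phi_j=P(d)$ for all $j$. Thus $nP(d)\le M_n(1)$ for all $n$, and $P(d)\le\log\rho(E)$ by \eqref{eq:gelfand}. This proves the first assertion.

For the second, we quote \cite[Theorem 2.1]{BCHW}, transposed to our convention: if $E$ is an irreducible $0$-$1$ matrix and $d\ge2$ is an integer, then $h(X_E^{\times d})=\log\rho(E)$ if and only if all column sums of $E$ are equal. When they are not, Theorem \ref{thm:main} therefore gives $h(X_E^{\times d})=P(d)>\log\rho(E)$ for every integer $d\ge2$, and the first assertion applies.
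\end{proof}

\section{Examples} \label{sec:examples}
Take $d=2$ and the golden-mean matrix
\[
G=\begin{bmatrix}1&1\\1&0\end{bmatrix}.
\]
The vectors $z^{(1)},\ldots,z^{(4)}$ are $(4,1)$, $(25,16)$, $(1681,625)$ and $(2306^2,1681^2)$, so that $M_4(2)=\frac18\log2306$. For a $0$-$1$ matrix every $\phi_j$ is non-negative. Hence \eqref{eq:split} and \eqref{eq:upper} give, with natural logarithms,
\[
0.483<\tfrac1{16}\log2306\le h(X_G^{\times2})\le\tfrac1{15}\log2306<0.517.
\]
The lower bound exceeds $\log\rho(G)\approx0.4812$. So the strict monotonicity proved in \cite{PS20} already follows from the first assertion of Corollary \ref{cor:strict}, without appeal to \cite{BCHW}.

Next, choose $\lambda$ with $\rho(G)<\lambda<2$, and let
\[
E=\begin{bmatrix}G&0\\0&\lambda\end{bmatrix}.
\]
The recursion \eqref{eq:recursion} acts on the two blocks separately, so Lemma \ref{lem:finite} and \eqref{eq:approx} give
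\[
P^{(\infty)}(d,E)=\max\{P^{(\infty)}(d,G),\log\lambda\}.
\]
By Theorem \ref{thm:main}(c), this function equals $\log\lambda=\log\rho(E)$ for $d$ near $1$ and tends to $\log2$ as $d\to\infty$. Thus the initial interval of constancy allowed by Corollary \ref{cor:strict} can occur even when the function is not constant.

\end{document}
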